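\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Mon}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\src}{\mathbf{s}}
\newcommand{\tgt}{\mathbf{t}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\title{Integrable lifts of Lie algebroids and Poisson manifolds via holonomy}
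\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integrable lift of a Lie algebroid is an integrable Lie algebroid over the same base that maps onto it. We give an integrability criterion in terms of the holonomy of a representation, and use it to construct integrable lifts of non-transitive Lie algebroids. We prove that every Lie algebroid of rank at most three, and every Poisson manifold of dimension at most four, has a canonical integrable lift. In particular, such a Poisson manifold is the base of an over-symplectic groupoid. The bound is sharp: we exhibit a closed regular Poisson $5$-manifold which is integrable over each of its leaves and has no integrable lift. As a further application, we solve the lifting problem when the leaves have finite fundamental groups and are the fibers of a semialgebraic submersion.
\end{abstract}

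\tableofcontents

\section{Introduction}

Given a Lie algebroid $A\to M$, an integration of $A$ is a Lie groupoid whose Lie algebroid is $A$. It gives access to global tools, among which:
\begin{itemize}
\item a convolution algebra and a pseudodifferential calculus along the leaves,
\item a multiplicative symplectic form, when $A$ is the cotangent algebroid of a Poisson manifold and the source fibers are simply connected.
\end{itemize}
Integrations need not exist \cite{AM}, even for Poisson manifolds of dimension three \cite{We}. The obstructions were identified by Crainic and Fernandes \cite{CF1}: the spheres in the leaves give rise to monodromy groups, and these must be uniformly discrete.

One way around the obstructions is to allow stacks \cite{TZ}. Another is to keep finite dimensional manifolds and enlarge the isotropy. An \textbf{integrable lift} of $A$ is an integrable Lie algebroid $B\to M$ together with a surjective morphism $B\to A$ covering the identity. Given such a lift, the leaves of $A$ are the orbits of a Lie groupoid $\G(B)$, and the Weinstein groupoid of $A$ is a quotient of $\G(B)$. For a Poisson manifold, an integrable lift of $T^*M$ exists precisely when $M$ is the base of an \textbf{over-symplectic groupoid} in the sense of \cite{BCWZ,FM}.

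The \textbf{lifting problem} asks for the existence of integrable lifts. It was proposed by Skandalis and studied by Androulidakis and Antonini \cite{AA}, with a view to index theory. They solve it for transitive Lie algebroids with abelian isotropy over simply connected manifolds with finitely generated $\pi_2$, and over certain other bases. They also give an example, due to M\u{a}rcu\c{t}, of a transitive Lie algebroid of rank four over a $3$-manifold with no integrable lift. The obstruction is that its monodromy group is not finitely generated.

Outside the transitive case, the lifts that we are aware of come from special situations. A Poisson submanifold of an integrable Poisson manifold has one. So does a Poisson manifold which is integrable as a Jacobi manifold \cite{CZ}, and Angulo \cite{An} has recently examined the sphere in $\mathfrak{so}(4)^*$ from this point of view. A general construction faces two difficulties:
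\begin{enumerate}
\item the monodromy must be made discrete uniformly across the leaves, including near singular points, where spheres can collapse in an uncontrolled way;
\item the topology of the leaves can jump, and then lifts with abelian isotropy, such as those of \cite{AA}, no longer suffice (Example \ref{ex:abelian}).
\end{enumerate}

Our approach to both is to measure spheres by the vector bundles they carry. We look for a lift $B$ with a representation whose restriction to each leaf contains topologically non-trivial subrepresentations. A sphere with small monodromy trivializes all of these. As nothing is required of the way the subrepresentations vary from leaf to leaf, no estimate is needed at the singularities.

The paper is laid out as follows. Section \ref{sec:gen} collects the facts we use on monodromy, jets and over-symplectic groupoids. In Section \ref{sec:hol} we prove the integrability criterion, Theorem \ref{thm:criterion}. In Section \ref{sec:jets} we apply it to the jet algebroid $J^1A$, over which the adjoint representation up to homotopy of $A$ becomes a genuine representation. This gives our first main result.

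\begin{mainthm}\label{thm:1}
Let $A$ be a Lie algebroid each of whose leaves has dimension at most two or has trivial isotropy Lie algebras. Then $J^1A$ is an integrable lift of $A$. This applies to all Lie algebroids of rank at most three, to all Poisson structures of rank at most two, and to all Poisson manifolds of dimension at most four.
\end{mainthm}

\noindent No compactness, regularity or analyticity is assumed. In Section \ref{sec:contr} we turn to leaves of higher dimension. We build lifts whose isotropy Lie algebras undergo a contraction along a prescribed family of leaves, and deduce the second main result.

\begin{mainthm}\label{thm:2}
Let $M\subset\R^n$ and $T\subset\R^k$ be smooth semialgebraic submanifolds, with $T$ closed in $\R^k$. Let $f:M\to T$ be a smooth semialgebraic submersion such that the components of its fibers have finite fundamental groups. Then every smooth Lie algebroid over $M$ whose leaves are these components has an integrable lift.
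\end{mainthm}

\noindent Here $f$ need not be proper or locally trivial, and the isotropy Lie algebras are arbitrary. In Section \ref{sec:obs} we describe an obstruction to lifting that cannot be seen on any single leaf, and prove the following.

\begin{mainthm}\label{thm:3}
There is a closed regular Poisson $5$-manifold $M$ such that $T^*M|_L$ is integrable for every leaf $L$, while $T^*M$ has no integrable lift. Consequently, all Poisson manifolds of dimension $n$ are bases of over-symplectic groupoids if and only if $n\le 4$.
\end{mainthm}

\noindent A deformation lemma used in the proof is deferred to Appendix \ref{app}.

We end with some comments on related work. Theorem \ref{thm:criterion} extends the fact that a Lie algebroid with a faithful representation is integrable, which follows from \cite{MM}. The construction of Section \ref{sec:contr} is a fiberwise In\"on\"u--Wigner contraction \cite{IW}. The obstruction of Section \ref{sec:obs} rests, as in M\u{a}rcu\c{t}'s example, on the finite generation of fundamental groups of Lie groups; the difference is that we apply it to germs transverse to a leaf. We do not obtain a necessary and sufficient condition for an arbitrary Lie algebroid to have an integrable lift.

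\section{Generalities}\label{sec:gen}

All Lie algebroids are smooth and of finite rank, and their anchors are denoted by $\rho$. As in \cite{CF1}, the base and the source fibers of a Lie groupoid are Hausdorff, while its space of arrows need not be. For an integrable Lie algebroid $A$, we write $\G(A)$ for the integration with connected and simply connected source fibers.

\subsection{Monodromy groups}

Let $I=[0,1]$. An \textbf{$A$-path} is a Lie algebroid morphism $TI\to A$. An \textbf{$A$-homotopy} is a morphism $a\,dt+b\,ds:TI^2\to A$ with $b=0$ at $t=0,1$. It joins the $A$-paths obtained at $s=0$ and $s=1$, and its base map takes values in one leaf.

Fix $x\in M$, with leaf $L$ and isotropy Lie algebra $\g_x=\ker\rho_x$. Each $v\in\g_x$ can be seen as a constant $A$-path.

\begin{definition}
The \textbf{monodromy group} $\Mon_x(A)$ consists of the elements $v$ of the center of $\g_x$ for which there is an $A$-homotopy from $0_x$ to $v$.
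\end{definition}

The base map $\gamma$ of such a homotopy sends $\partial I^2$ to $x$, so it has a class $[\gamma]\in\pi_2(L,x)$. Let $G(\g_x)$ be the simply connected Lie group of $\g_x$.

\begin{theorem}[{\cite[Sec.~3 and Thm.~4.1]{CF1}}]\label{thm:CF}\leavevmode
\begin{itemize}
\item[i)] There is a homomorphism $\partial:\pi_2(L,x)\to G(\g_x)$ such that $\partial[\gamma]=\exp(v)$ for $v$ and $\gamma$ as above. Moreover, $\exp$ is injective on the center of $\g_x$.
\item[ii)] $A$ is integrable if and only if the zero section has an open neighborhood $U\subset A$ such that $\Mon_x(A)\cap U=\{0\}$ for all $x\in M$.
\end{itemize}
\end{theorem}

For a regular Poisson manifold, $\Mon_x(T^*M)$ is the group of transverse derivatives of the symplectic areas of spheres in $L$ based at $x$ \cite[Prop.~5]{CF2}.

\subsection{Lifts and extensions}

\begin{definition}
A \textbf{lift} of $A$ is a Lie algebroid $B\to M$ with a surjective morphism $q:B\to A$ covering the identity.
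\end{definition}

A lift has the same leaves as $A$, and a lift of a lift is a lift. Representations of $A$, that is, flat $A$-connections on vector bundles, pull back to $B$.

We use the standard description of extensions \cite{Ma}. Let $K\to M$ be a vector bundle with a smooth fiberwise Lie bracket, whose fibers need not be isomorphic Lie algebras. Let $D$ be an $A$-connection on $K$ acting by derivations, and let $\Omega\in\Gamma(\wedge^2A^*\otimes K)$ satisfy
\begin{equation}\label{eq:ext}
[D_a,D_b]-D_{[a,b]}=\ad_{\Omega(a,b)},\qquad d_D\Omega=0.
\end{equation}
Then $A\oplus K$ is a lift of $A$, with bracket
\begin{equation}\label{eq:bracket}
[(a,k),(b,l)]=\bigl([a,b],\ D_al-D_bk+[k,l]+\Omega(a,b)\bigr).
\end{equation}

\subsection{Jet algebroids}\label{sec:jetdef}

The first jet bundle of $A$ fits into an exact sequence
$$0\longrightarrow\Hom(TM,A)\longrightarrow J^1A\longrightarrow A\longrightarrow0,$$
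and it is a lift of $A$ for the bracket determined by $[j^1a,j^1b]=j^1[a,b]$. It has representations on $A$ and on $TM$, determined by
$$\nabla_{j^1a}\,b=[a,b],\qquad \nabla_{j^1a}X=[\rho(a),X],$$
and the anchor $A\to TM$ intertwines them \cite{CF3,GM}. An element $\phi\in\Hom(T_xM,A_x)$, seen as the jet of a section that vanishes at $x$ with derivative $\phi$, acts on $T_xM$ by $-\rho\circ\phi$.

If $(M,\pi)$ is a Poisson manifold of dimension $n$, the jets $j^1_x(df)$ form a subbundle
$$J^1_{\mathrm{cl}}T^*M\subset J^1T^*M$$
of rank $n+n(n+1)/2$. Since $[df,dg]=d\{f,g\}$, it is a Lie subalgebroid, and it is again a lift of $T^*M$. Its representation on $TM$ preserves $\pi$, because $j^1(df)$ acts as the Lie derivative along a Hamiltonian vector field.

\subsection{Over-symplectic groupoids}

\begin{definition}[\cite{BCWZ,FM}]
An \textbf{over-symplectic groupoid} is a Lie groupoid with a closed multiplicative $2$-form $\varpi$ such that $\ker\varpi\subset\ker d\src\cap\ker d\tgt$.
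\end{definition}

A closed multiplicative $2$-form on a Lie groupoid with Lie algebroid $B$ determines a bundle map $q:B\to T^*M$ by
\begin{equation}\label{eq:IMform}
\iota_{b^R}\varpi=\tgt^*q(b),
\end{equation}
where $b^R$ is the right invariant vector field of $b\in\Gamma(B)$. This map satisfies
\begin{equation}\label{eq:IM}
\langle q(a),\rho(b)\rangle=-\langle q(b),\rho(a)\rangle,\qquad
q[a,b]=\mathcal{L}_{\rho(a)}q(b)-\iota_{\rho(b)}dq(a).
\end{equation}
Conversely, every solution of \eqref{eq:IM} comes from a closed multiplicative $2$-form on $\G(B)$ \cite{BCWZ}. For an over-symplectic groupoid, $q$ is onto, and the base carries a unique Poisson structure with $\pi^\sharp\circ q=\rho$ \cite{BCWZ,FM}. We recall the following consequence.

\begin{proposition}\label{prop:over}
A Poisson manifold is the base of an over-symplectic groupoid if and only if $T^*M$ has an integrable lift. For any integrable lift $B$, the groupoid $\G(B)$ is over-symplectic.
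\end{proposition}

\begin{proof}
For an over-symplectic groupoid, \eqref{eq:IM} says that the surjection $q$ is a morphism to the cotangent algebroid. Conversely, a lift $q:B\to T^*M$ satisfies \eqref{eq:IM}, so it defines a form $\varpi$ on $\G(B)$. As $q$ is onto, \eqref{eq:IMform} gives $\ker\varpi\subset\ker d\tgt$. The inversion changes the sign of $\varpi$ and exchanges $\src$ and $\tgt$, hence $\ker\varpi\subset\ker d\src$.
\end{proof}

\section{Holonomy and small monodromy}\label{sec:hol}

Let $(V,\nabla)$ be a representation of a Lie algebroid $A$. Complex representations will be regarded as real ones. There is a parallel transport in $V$ along every $A$-path, and each $v\in\g_x$ acts on $V_x$ by a linear map.

\subsection{Spheres detected by a representation}

\begin{definition}
Let $L$ be a leaf, with universal covering $p:\widetilde L\to L$. An \textbf{invariant subbundle along $L$} is a subbundle $W\subset p^*V$ that is preserved by parallel transport along all $A$-paths in $L$, for all lifts of their base paths to $\widetilde L$.
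\end{definition}

\begin{definition}
The representation $V$ \textbf{detects} a class $[\sigma]\in\pi_2(L,x)$ if there are an invariant subbundle $W$ along $L$ and a lift $\tilde\sigma:S^2\to\widetilde L$ of $\sigma$ such that one of the following holds:
\begin{itemize}
\item the vector bundle $\tilde\sigma^*W$ is not trivial;
\item $W$ has a fiberwise symplectic form preserved by parallel transport, and $\tilde\sigma^*W$ is not trivial as a symplectic vector bundle.
\end{itemize}
\end{definition}

A class detected by $V$ is still detected when $V$ is pulled back to a lift $B$. Indeed, parallel transport along a $B$-path is parallel transport along its image in $A$.

\begin{lemma}\label{lem:small}
The zero section has an open neighborhood $U\subset A$ with the following property. Let $v\in\g_x\cap U$, and let $H$ be an $A$-homotopy from $0_x$ to $v$, with base map $\gamma$. Then $v$ acts trivially on $V_x$, and $V$ does not detect $[\gamma]$.
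\end{lemma}

\begin{proof}
Choose a Euclidean metric and an ordinary connection $\nabla^0$ on $V$. The formula $\theta(a)=\nabla_a-\nabla^0_{\rho(a)}$ defines a vector bundle map $\theta:A\to\End(V)$ whose restriction to $\g_x$ is the isotropy action. Using the operator norm, set
$$U=\{a\in A:\ \|\theta(a)\|<2\pi\}.$$

Since $H:TI^2\to A$ is a morphism, it pulls $\nabla$ back to a flat connection on $\gamma^*V$. Hence there is a unique parallel trivialization
$$\Psi(t,s):V_x\longrightarrow V_{\gamma(t,s)},\qquad \Psi(0,0)=\id.$$
The morphism $H$ vanishes on the tangent bundles of the sides $s=0$, $t=0$ and $t=1$, so $\Psi=\id$ on these three sides. On the fourth side the connection is $\frac{d}{dt}+\theta(v)$, so $\Psi(t,1)=\exp(-t\theta(v))$. Comparing the two values at the corner $(1,1)$ gives $\exp(\theta(v))=\id$. Therefore $\theta(v)$ is diagonalizable over $\C$, with eigenvalues in $2\pi i\Z$. Since $v\in U$, we get $\theta(v)=0$.

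It follows that $\Psi=\id$ on the whole of $\partial I^2$. Let $W$ be an invariant subbundle along the leaf of $x$, and let $\tilde\gamma$ be any lift of $\gamma$. It sends $\partial I^2$ to a single point $\tilde x$. The image under $H$ of a curve in $I^2$ is an $A$-path, so $\tilde\gamma^*W$ is a parallel subbundle of $\gamma^*V$. Thus $\Psi$ restricts to an isomorphism $I^2\times W_{\tilde x}\to\tilde\gamma^*W$, which preserves any parallel symplectic form. Being the identity on the boundary, it descends to a trivialization over $I^2/\partial I^2=S^2$. Hence $[\gamma]$ is not detected.
\end{proof}

\subsection{The integrability criterion}

\begin{theorem}\label{thm:criterion}
Let $V$ be a representation of a Lie algebroid $A$. Assume that each leaf $L$ satisfies at least one of the following conditions:
\begin{itemize}
\item[i)] $\g_x$ acts faithfully on $V_x$ for all $x\in L$;
\item[ii)] $V$ detects every element of infinite order of $\pi_2(L)$.
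\end{itemize}
Then $A$ is integrable.
\end{theorem}

\begin{proof}
Take $U$ as in Lemma \ref{lem:small}, and let $v\in\Mon_x(A)\cap U$. Choose an $A$-homotopy from $0_x$ to $v$, with base map $\gamma$. If the leaf of $x$ satisfies i), then $v=0$ because $v$ acts trivially. If it satisfies ii), then $[\gamma]$ has finite order $m$, because it is not detected. By Theorem \ref{thm:CF}~i),
$$\exp(mv)=\partial(m[\gamma])=1,$$
and again $v=0$. We conclude by Theorem \ref{thm:CF}~ii).
\end{proof}

\begin{remark}
The neighborhood $U$ depends only on $V$. The invariant subbundles may be chosen independently on different leaves, which is why the criterion is insensitive to singularities.
\end{remark}

\section{Application to jet algebroids}\label{sec:jets}

\subsection{Leaves of dimension at most two}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We apply Theorem \ref{thm:criterion} to the representation of $J^1A$ on $TM$. Let $L$ be a leaf.

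Assume first that $A$ has trivial isotropy along $L$. For $x\in L$, the isotropy Lie algebra of $J^1A$ is then $\Hom(T_xM,A_x)$. It acts on $T_xM$ by $\phi\mapsto-\rho\circ\phi$, and this action is faithful because $\rho_x$ is injective.

Assume now that $\dim L\le2$. Then $\pi_2(L)=0$ unless $\widetilde L\simeq S^2$, so we consider this case. The anchor $A\to TM$ intertwines the two representations of $J^1A$, hence parallel transport preserves its image. Therefore $T\widetilde L=p^*TL$ is an invariant subbundle along $L$. A non-zero class in $\pi_2(L)$ lifts to a map $\tilde\sigma:S^2\to\widetilde L$ of degree $d\neq0$. The plane bundle $\tilde\sigma^*T\widetilde L$ has Euler number $2d$, so the class is detected.

This proves that $J^1A$ is integrable. If $A$ has rank at most three, the anchor is injective along any leaf of dimension three. If $M$ is a Poisson manifold of dimension at most four, its leaves have dimension $0$, $2$ or $4$, and $\pi^\sharp$ is injective along those of dimension $4$. If $\pi$ has rank at most two, all leaves have dimension at most two.
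\end{proof}

\begin{example}
Let $M=S^2\times\R$, with the Poisson structure whose leaves are the round spheres $S^2\times\{t\}$ of area $1+t^2$. The monodromy groups are $2t\,\Z\,dt$, so $T^*M$ is not integrable. By Theorem \ref{thm:1}, $J^1T^*M$ is. Thus the integrability of $J^1A$ does not imply that of $A$.
\end{example}

\begin{remark}
The bound on the rank in Theorem \ref{thm:1} is sharp, by the rank four example of \cite{AA} recalled in the introduction.
\end{remark}

\subsection{Poisson manifolds}

For Poisson manifolds we can use a smaller lift and allow more leaves.

\begin{theorem}\label{thm:poisson}
Let $M$ be a Poisson manifold of dimension $n$. Assume that, for every leaf $L$ of dimension less than $n$, the first Chern class
$$c_1(TL,\omega_L):\pi_2(L)\longrightarrow\Z$$
has torsion kernel. Then $J^1_{\mathrm{cl}}T^*M$ is integrable, and $M$ is the base of a canonical over-symplectic groupoid of dimension $n(n+5)/2$. The assumption always holds for $n\le4$.
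\end{theorem}

\begin{proof}
Consider the representation of $J^1_{\mathrm{cl}}T^*M$ on $TM$. Along leaves of dimension $n$ the isotropy acts faithfully, as in the previous proof. Let $L$ be any other leaf. Parallel transport preserves $\pi$, so it preserves $TL$ and the symplectic form $\omega_L$. A class of infinite order has non-zero Chern number, and is therefore detected. Now apply Theorem \ref{thm:criterion} and Proposition \ref{prop:over}. The dimension of the groupoid is $n$ plus the rank computed in Section \ref{sec:jetdef}. For $n\le4$, the leaves in question have dimension at most two, and on a surface $c_1$ is the Euler class.
\end{proof}

For instance, the theorem applies in every dimension when the non-open leaves are complex projective spaces or have trivial $\pi_2$.

\section{Lifts by contraction}\label{sec:contr}

The tangent bundles of the leaves detect few spheres in higher dimensions. We now construct lifts with representations that detect prescribed ones.

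\subsection{Line systems}

Let $\Phi_{d,N}$ be the compact manifold of unordered $d$-tuples of mutually orthogonal complex lines in $\C^N$.

\begin{definition}
A \textbf{line system} on a space $Z$ is a continuous map $\lambda:Z\to\Phi_{d,N}$, for some $d$ and $N$. Along a sphere $\sigma:S^2\to Z$ the lines can be ordered, and they form $d$ line bundles over $S^2$. We say that $\lambda$ is \textbf{non-trivial on $\sigma$} if one of these has non-zero degree.
\end{definition}

This property depends only on the homotopy classes of $\lambda$ and $\sigma$. We call $\epsilon\in C^\infty(M)$ \textbf{invariant} if $\rho(a)\epsilon=0$ for all $a\in A$. The zero set of such a function is a union of leaves.

\begin{proposition}\label{prop:contraction}
Let $Z$ be the zero set of an invariant function $\epsilon$, and let $\lambda:Z\to\Phi_{d,N}$ be a line system. Then $A$ has a lift $B$ with a representation on $V=M\times\C^N$ that detects every sphere, in a leaf contained in $Z$, on which $\lambda$ is non-trivial.
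\end{proposition}

\begin{proof}
Since $\Phi_{d,N}$ is a manifold, $\lambda$ extends to an open neighborhood $O$ of $Z$. After a homotopy, we may take the extension to be smooth. Locally on $O$, let $P_1,\dots,P_d$ be the orthogonal projections onto the lines, and let $P_0=\id-\sum_{j\ge1}P_j$. There is a decomposition
$$\End_\C(V)|_O=\h\oplus\p,$$
where $\h$ consists of the block diagonal endomorphisms and $\p$ of the block off-diagonal ones. It does not depend on the ordering of the lines, and it satisfies $[\h,\h]\subset\h$ and $[\h,\p]\subset\p$.

The connection $\sum_{j\ge 0}P_j\circ d\circ P_j$ is also independent of the ordering, and it makes each $P_j$ parallel. Using a cut-off function and shrinking $O$, we may assume that it is the restriction of a complex connection on $V$ over $M$. Let $\nabla$ be the $A$-connection obtained by composing with the anchor, and let
$$R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$$
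be its curvature. Over $O$, the induced connection on $\End_\C(V)$ preserves $\h$ and $\p$, and $R$ takes values in $\h$.

We define the data $(K,D,\Omega)$ of an extension, and a bundle map $\varphi:K\to\End_\C(V)$, separately over $M\setminus Z$ and over $O$.
\begin{itemize}
\item Over $M\setminus Z$, take $K=\End_\C(V)$ with the commutator, $D=\nabla$, $\Omega=R$ and $\varphi=\id$.
\item Over $O$, take $K=\h\oplus\p$, $D=\nabla\oplus\nabla$, $\Omega=(R,0)$ and $\varphi(h,u)=h+\epsilon u$, with the bracket
$$[(h,u),(h',u')]=\bigl([h,h']+\epsilon^2[u,u']_{\h},\ \ [h,u']+[u,h']+\epsilon[u,u']_{\p}\bigr).$$
\end{itemize}
In the second case $\varphi$ sends the bracket to the commutator. For non-zero values of $\epsilon$ it is bijective, so the Jacobi identity holds for these values. Being polynomial in $\epsilon$, it also holds for $\epsilon=0$.

Since $\epsilon$ is invariant and the decomposition is parallel, $D$ acts by derivations and $\varphi\circ D_a=\nabla_a\circ\varphi$. The curvature of $D$ sends $(h,u)$ to $([R,h],[R,u])$, which is $\ad_\Omega(h,u)$. The equation $d_D\Omega=0$ is the Bianchi identity of $\nabla$. Thus \eqref{eq:ext} holds over both open sets. Over $O\setminus Z$, the map $\varphi$ identifies the two sets of data, so they glue. We obtain a lift $B=A\oplus K$.

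By \eqref{eq:bracket} and the identity $\varphi\circ\Omega=R$, the formula
$$(a,k)\longmapsto\nabla_a+\varphi(k)$$
defines a representation of $B$ on $V$. At points of $Z$, the map $\varphi$ takes values in $\h$. Hence parallel transport along $B$-paths in $Z$ preserves the lines. On the universal covering of a leaf in $Z$ the lines can be ordered, and each of them is an invariant subbundle. Finally, a complex line bundle of non-zero degree over $S^2$ is non-trivial as a real bundle.
\end{proof}

\begin{theorem}\label{thm:systems}
Let $A$ be a Lie algebroid. Let $Z_1,\dots,Z_m$ be zero sets of invariant functions, not necessarily distinct, and let $\lambda_i$ be a line system on $Z_i$. Assume that for every leaf $L$ of dimension at least three and every $[\sigma]\in\pi_2(L)$ of infinite order, there is an $i$ such that $L\subset Z_i$ and $\lambda_i$ is non-trivial on $\sigma$. Then $A$ has an integrable lift.
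\end{theorem}

\begin{proof}
Start from $B_0=J^1A$, with its representation $V_0=TM$. A lift has the same invariant functions as $A$. We can therefore apply Proposition \ref{prop:contraction} successively, obtaining lifts $B_i\to B_{i-1}$ with representations $V_i$. Pull all the $V_i$ back to $B_m$ and take their direct sum. It detects the classes of infinite order in leaves of dimension at least three, by assumption. It detects those in the other leaves by the proof of Theorem \ref{thm:1}. Hence $B_m$ is integrable by Theorem \ref{thm:criterion}.
\end{proof}

\subsection{Semialgebraic families of leaves}

We use two standard results \cite[Thms.~9.2.1 and 9.3.2]{BCR}. A compact semialgebraic set has a finite triangulation compatible with any finite family of semialgebraic subsets. A continuous semialgebraic map is topologically trivial over each piece of some finite semialgebraic partition of its target (Hardt's theorem). The first result also implies that semialgebraic sets have the homotopy type of finite complexes.

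\begin{proof}[Proof of Theorem \ref{thm:2}]
Triangulate $S^k=\R^k\cup\{\infty\}$ so that $\infty$ is a vertex and $T$ is a finite union of open simplices, over each of which $f$ is trivial. Let $\Delta^\circ$ be one of these, and let $\Delta\subset T$ be its closure in $\R^k$. Thus $\Delta$ is a closed simplex with at most one vertex removed. It is a topological manifold with boundary, whose interior is $\Delta^\circ$.

Set $Z=f^{-1}(\Delta)$, and assume that it is not empty. If $\chi\in C^\infty(\R^k)$ vanishes exactly on $\Delta$, then $Z$ is the zero set of the invariant function $\chi\circ f$. Since $f$ is a submersion, $Z$ is a topological manifold with boundary, with interior $f^{-1}(\Delta^\circ)$. The inclusion of the interior is a homotopy equivalence, and $f$ is trivial over the contractible set $\Delta^\circ$. Therefore
\begin{equation}\label{eq:he}
f^{-1}(t)\hookrightarrow Z\quad\text{is a homotopy equivalence for every }t\in\Delta^\circ.
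\end{equation}

In particular, $Z$ has the homotopy type of a finite complex whose components have finite fundamental groups. Taking suitable numbers of copies of their universal coverings, we find a covering $\widetilde Z\to Z$ of constant finite degree $d$, with simply connected components. The group $H^2(\widetilde Z,\Z)$ is finitely generated. Choose finitely many Hermitian line bundles on $\widetilde Z$ whose Chern classes generate it.

The direct image of such a line bundle is a Hermitian vector bundle over $Z$, each fiber of which is an orthogonal sum of $d$ lines. An isometric embedding into a trivial bundle turns it into a line system on $Z$. Along a sphere in $Z$, the resulting $d$ line bundles are the pull-backs of the original one by the $d$ lifts of the sphere.

Now let $L$ be a leaf lying over a point of $\Delta^\circ$, and let $[\sigma]\in\pi_2(L)$ have infinite order. By \eqref{eq:he} and the Hurewicz theorem, a lift of $\sigma$ has infinite order in $H_2(\widetilde Z,\Z)$. So one of the chosen Chern classes does not vanish on it, and the corresponding line system is non-trivial on $\sigma$. There are finitely many simplices, hence Theorem \ref{thm:systems} applies.
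\end{proof}

The next example shows that non-abelian lifts cannot be avoided, even when $A$ has abelian isotropy.

\begin{example}\label{ex:abelian}
Let $M=(\R^3\times\R)\setminus(\{0\}\times[0,\infty))$, and let $f$ be the last coordinate $t$. The fibers are $\R^3$ for $t<0$ and $\R^3\setminus\{0\}$ for $t\ge0$. Let $\beta$ be a closed $2$-form on $\R^3\setminus\{0\}$ with integral $1$ over the unit sphere. Put $c(t)=e^{-1/t}$ for $t>0$ and $c(t)=0$ otherwise. Then $c(t)\beta$ is a smooth leafwise closed $2$-form on $M$, and it defines a central extension $A=\ker df\oplus\R$. By Theorem \ref{thm:2}, $A$ has an integrable lift.

Let $B$ be any lift of $A$ with abelian isotropy Lie algebras, and choose a splitting of $B\to\ker df$. By \cite[Lemma 3.6]{CF1}, the integral $v(t)$ of its curvature over the unit sphere in $f^{-1}(t)$ lies in the monodromy group of $B$ at the north pole. It depends continuously on $t$. It vanishes for $t<0$, where the sphere is null-homotopic, and hence for $t=0$. For $t>0$ it projects to $\pm c(t)\neq0$ in $A$. By Theorem \ref{thm:CF}, $B$ is not integrable.
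\end{example}

\section{An obstruction transverse to the leaves}\label{sec:obs}

\subsection{Spheres of constant area}

Let $M$ be a Poisson manifold, and let $\sigma$ be a sphere based at $x$ in the leaf $L$. A \textbf{deformation} of $\sigma$ is a continuous family of spheres $\sigma_y$, for $y$ in a neighborhood of $x$, such that $\sigma_x=\sigma$ and each $\sigma_y$ is a sphere based at $y$ in the leaf through $y$.

\begin{proposition}\label{prop:obstruction}
Assume that $T^*M$ has an integrable lift. Then there is a subgroup $\Pi\subset\pi_2(L,x)$, with finitely generated quotient, every element of which is represented by a sphere having a deformation of constant symplectic area.
\end{proposition}

\begin{proof}
Let $(\G,\varpi)$ be the over-symplectic groupoid given by Proposition \ref{prop:over}. The target map $\src^{-1}(x)\to L$ is a principal bundle for the isotropy Lie group $\G_x$. This gives an exact sequence
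$$\pi_2(\src^{-1}(x),1_x)\longrightarrow\pi_2(L,x)\longrightarrow\pi_1(\G_x,1_x).$$
Let $\Pi$ be the image of the first map. The quotient by $\Pi$ embeds into $\pi_1(\G_x,1_x)$, which is a finitely generated abelian group.

Represent an element of $\Pi$ by $\tgt\circ\Sigma$, where $\Sigma$ is a sphere in $\src^{-1}(x)$ based at $1_x$. By Lemma \ref{lem:deform}, $\Sigma$ belongs to a continuous family of spheres $\Sigma_y$ in $\src^{-1}(y)$, based at $1_y$, on which the periods of $\varpi$ are all equal. By \eqref{eq:IMform}, the restriction of $\varpi$ to a source fiber is, up to a universal sign, the pull-back by $\tgt$ of the symplectic form of the leaf. Hence $\tgt\circ\Sigma_y$ is a deformation of constant area.
\end{proof}

\subsection{A closed Poisson 5-manifold with no integrable lift}

\begin{proof}[Proof of Theorem \ref{thm:3}]
\emph{The manifold.} Let $(X,\omega)$ be a symplectic blow-up of the torus $T^4$ at one point, with exceptional sphere $E$. Since $E\cdot E=-1$, the negative of a Thom form of $E$ is a closed $2$-form $\eta$, supported in a tubular neighborhood of $E$, with $\int_E\eta=1$. Fix $c_0>0$ such that $\omega+c\eta$ is symplectic for $|c|\le c_0$.

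Let $\widetilde X\to X$ be the infinite cyclic covering given by a surjection $\pi_1(X)=\Z^4\to\Z$, with deck generator $\tau$. We still write $\omega$ for the pull-back of $\omega$. The tubular neighborhood is simply connected, so it lifts to disjoint copies around spheres $E_k=\tau^kE_0$, $k\in\Z$. Let $\eta_k$ be the lift of $\eta$ supported in the $k$-th copy. These forms have integral periods, and
$$\int_{E_k}\eta_l=\delta_{kl},\qquad \tau^*\eta_k=\eta_{k-1}.$$

Choose pairwise disjoint closed intervals $J_j\subset(1,2)$, $j\ge1$, with non-empty interiors. Let $a_j\ge0$ be a non-zero smooth function supported in $2^{-j}J_j$. Scaling the $a_j$ down fast enough, we can arrange that $a=\sum_ja_j$ is a smooth function on the circle $\R P^1=\R\cup\{\infty\}$, with $a\le c_0$. It is flat at $0$ and vanishes near $\infty$. Since the $J_j$ are disjoint, we have:
\begin{equation}\label{eq:once}
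\text{for each }t,\text{ at most one }k\in\Z\text{ satisfies }2^kt\in\textstyle\bigcup_j2^{-j}J_j.
\end{equation}

On the slice $\widetilde X\times\{t\}$ of $\widetilde X\times\R P^1$, consider the form
$$\omega_t=\omega+\sum_{k\in\Z}a(2^kt)\,\eta_k.$$
The sum is locally finite and its terms have disjoint supports. So $\omega_t$ is symplectic and depends smoothly on $t$. Moreover $\tau^*\omega_{t/2}=\omega_t$. The resulting regular Poisson structure therefore descends to the closed $5$-manifold
$$M=(\widetilde X\times\R P^1)\big/\bigl((z,t)\sim(\tau z,t/2)\bigr).$$

\emph{The leaves are integrable.} For a sphere $\sigma$ in $\widetilde X$, the symplectic area of $\sigma\times\{t\}$ is
\begin{equation}\label{eq:area}
\int_\sigma\omega+\sum_kn_k\,a(2^kt),\qquad n_k=\int_\sigma\eta_k\in\Z,
\end{equation}
with finitely many non-zero $n_k$. The slices cover the leaves of $M$. Hence the monodromy group at a point of the slice $t$ is generated by the differentials at $t$ of the functions $a(2^k\,\cdot\,)$. By \eqref{eq:once}, at most one of these is non-zero. So the monodromy group is cyclic, in particular discrete, and the transitive Lie algebroid $T^*M|_L$ is integrable for every leaf $L$ \cite{CF1}.

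\emph{There is no integrable lift.} Suppose that there is one. Fix $z_0\in\widetilde X$ and let $x=[z_0,0]$. The leaf $L$ through $x$ is a copy of $X$, and $\pi_2(L,x)=\pi_2(\widetilde X,z_0)$. Joining $E_k$ to $z_0$ by a path, we obtain classes $e_k\in\pi_2(L,x)$. Let $\Pi$ be as in Proposition \ref{prop:obstruction}. Since $\pi_2(L,x)/\Pi$ is finitely generated, $\Pi$ contains a finite sum $\sum_kn_ke_k$ in which some $n_l$ is non-zero.

Take a deformation of constant area of a sphere in this class. Restrict it to the points $[z_0,t]$, for $t$ near $0$, and lift it to $\widetilde X\times\R P^1$. We get spheres in the slices $\widetilde X\times\{t\}$, whose projections to $\widetilde X$ all represent $\sum_kn_ke_k$. By \eqref{eq:area}, the function $\sum_kn_k\,a(2^kt)$ is constant near $t=0$, and so it vanishes near $t=0$. However, there are arbitrarily small $t>0$ with $a(2^lt)\neq0$. At these points the function equals $n_l\,a(2^lt)\neq0$, by \eqref{eq:once}. This is a contradiction.

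\emph{Other dimensions.} For $n>5$, take the product of $M$ with a torus $T^{n-5}$ carrying the zero Poisson structure. An integrable lift would restrict, over the saturated submanifold $M\times\{\mathrm{pt}\}$, to an integrable lift of $T^*M$. The last assertion of the theorem now follows from Theorem \ref{thm:1} and Proposition \ref{prop:over}.
\end{proof}

\appendix

\section{Deforming spheres in source fibers}\label{app}

We prove the lemma used in Proposition \ref{prop:obstruction}. The argument avoids flows and partitions of unity on the groupoid, which may fail to be Hausdorff.

\begin{lemma}\label{lem:deform}
Let $\G\rightrightarrows M$ be a Lie groupoid, and let $\Sigma:(S^2,*)\to(\src^{-1}(x),1_x)$ be continuous. There are a connected open neighborhood $O$ of $x$ and a continuous family of maps
$$\Sigma_y:(S^2,*)\longrightarrow(\src^{-1}(y),1_y),\qquad y\in O,$$
with $\Sigma_x=\Sigma$. For any closed $2$-form $\varpi$ on $\G$, the period of $\varpi|_{\src^{-1}(y)}$ on $\Sigma_y$ does not depend on $y$.
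\end{lemma}

\begin{proof}
Since $\src$ is a submersion, $\src^{-1}(x)$ is covered by charts of $\G$ of the form $\R^r\times O'$, with $O'$ a neighborhood of $x$, in which $\src$ is the second projection. Triangulate $S^2$, with $*$ as a vertex, so finely that $\Sigma$ maps each closed simplex into such a chart.

We define the family one simplex at a time, in order of increasing dimension. At the vertices we use local sections of $\src$, taking the unit section at $*$. Let $\Delta$ be a simplex such that the family is already defined on $\partial\Delta\times O$. As $\partial\Delta$ is compact, after shrinking $O$ this set is mapped into the chart that contains $\Sigma(\Delta)$. The $\R^r$-component of the family is then prescribed on the closed subset
$$(\partial\Delta\times O)\cup(\Delta\times\{x\})\subset\Delta\times O,$$
and it extends to $\Delta\times O$ by Tietze's theorem. We take $y$ as the second component. After finitely many steps we have a continuous map $F:S^2\times O\to\G$, and we may assume that $O$ is connected.

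By the Poincar\'e lemma, the sequence of sheaves
$$0\longrightarrow\R\longrightarrow\Omega^0\longrightarrow\Omega^1\longrightarrow\Omega^2_{\mathrm{cl}}\longrightarrow0$$
is exact on $\G$. Hence $\varpi$ defines a class in the sheaf cohomology group $H^2(\G,\R)$. Its restriction to each source fiber, which is Hausdorff, is the usual de Rham class. Its pull-back by $F$ is a class in $H^2(S^2\times O,\R)$, and the value of this class on $S^2\times\{y\}$ is independent of $y$.
\end{proof}

\end{document}
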